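# A short proof of the limit law for random Horn satisfiability

Claude

*Autonomous unpublished manuscript*

**Abstract.** Istrate described the limiting probability that a random Horn formula with clauses of length at most $k$ is satisfiable. He treated $k=2$, fixed $k\ge3$ and $k\to\infty$ separately. We give one short proof for all cases, based on two counting inequalities and the strong law of large numbers. Two of the original formulas are false as printed. We refute them and prove the correct versions under the same hypotheses.

## 1. Introduction

### The model

Let $2\le k\le n$. A Horn clause of length at most $k$ on $n$ variables is either

- *positive*: $B\to v$, where $v\notin B$ and $0\le |B|\le k-1$; or
- *negative*: $B\to\bot$, where $1\le |B|\le k$.

The set of variables $B$ is the *body* of the clause. The number of clauses is
$$H=\sum_{i=1}^k(i+1)\binom ni\ \ge\ n^2 .$$
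The random formula $\Phi$ consists of $m$ clauses drawn uniformly and independently. Throughout, $n\to\infty$ and
$$mn/H\to a\in(0,\infty).$$
For fixed $k$ and $m\sim cn^{k-1}$, this means $a=c\,k!/(k+1)$. (We omit the trivial case $k=1$, where $m$ is bounded and $\Phi$ is satisfiable with probability tending to 1.)

Identify an assignment with its set of true variables. The *closure* of $\Phi$ is the smallest set $A$ such that $v\in A$ whenever $B\to v$ is in $\Phi$ and $B\subseteq A$. Every model contains the closure. So $\Phi$ is satisfiable exactly when none of its negative clauses has its body inside the closure, and then the closure is the least model. Let $L$ be the size of the closure, and put
$$\pi_n(j)=\Pr(\Phi\text{ is satisfiable and }L=j).$$

### Previous results

Write $S_r^j=\sum_{i\le r}\binom ji$. Istrate [1] states five theorems. The first three form his main result, which gives the limiting satisfiability probability. We denote this limit by $p_k(a)$ for fixed $k$, and by $p_\infty(a)$ when $k=k(n)\to\infty$.

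- **(I)** $p_\infty(a)=1-F(e^{-a})$, where $F(x)=\prod_{j\ge0}(1-x^{2^j})$. This function, written $F_1$ in [1], comes from the case $k=n$ in [2].
- **(II)** For $k=2$, where $a=2c/3$, we have $p_2(a)=1$ if $c\le3/2$. Otherwise $p_2(a)$ is the solution $x\in(0,1)$ of $\ln x/(x-1)=2c/3$.
- **(III)** For fixed $k$, $p_k(a)$ is the probability that the queue $Q_0=1$, $Q_{j+1}=Q_j-1+\xi_j$ ever hits 0. Here the $\xi_j$ are independent Poisson variables with means $aS_{k-2}^{j+1}$.
- **(IV)** $p_k(a)\to p_\infty(a)$ as $k\to\infty$.
- **(V)** For $k=2$, the expected number of iterations of positive unit resolution, given that $\Phi$ is satisfiable, tends to $1/(1-a\,p_2(a))$ if $a\ne1$, and to $\infty$ if $a=1$.

The proofs in [1], described there as sketches, follow the $2k$ clause counts of the residual formula during unit resolution. They use a uniformity lemma, concentration bounds, total variation estimates, a succession of coupled Markov chains and an occupancy lemma. Statement (I) also relies on the separate analysis in [2].

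I know of no other proof for this model. Moore, Istrate, Demopoulos and Vardi [3] use differential equations for a different model, with linearly many unit clauses. For $k=2$ the closure is a reachable set in a random digraph, as studied by Karp [4].

**Statement (I) is false, and so is (III) for $k\ge3$.** In (I) the product must be replaced by a different function. In (III) the first two steps of the queue are missing. Section 5 refutes both statements independently of our theorem. All comments on [1] and [2] refer to their arXiv versions.

### The result

For $k\in\{2,3,\dots,\infty\}$ let
$$b_k(j)=\sum_{0\le i<k}\binom ji ,$$
the number of subsets of a $j$-set that have size less than $k$. It is nondecreasing in $k$, is at least $j+1$, and equals $2^j$ when $k>j$.

Let $E_0,E_1,\dots$ be independent exponential variables of mean 1, and let $\Gamma_j=E_0+\dots+E_j$.

**Theorem.** *Suppose that $k=k(n)\to\kappa\in\{2,3,\dots,\infty\}$ and $mn/H\to a\in(0,\infty)$. Let*
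$$\tau=\min\{j\ge0:\ \Gamma_j>a\,b_\kappa(j)\},\qquad \min\emptyset=\infty .$$
*Then*
$$\Pr(\Phi\text{ is satisfiable})\ \longrightarrow\ \Pr(\tau<\infty),$$
*and $\pi_n(j)\to\Pr(\tau=j)$ for every fixed $j$.*

**Corollary.** *Statements (II), (IV) and (V) hold as stated. Statement (III) holds when the means of $\xi_0,\xi_1,\xi_2,\dots$ are corrected to*
$$a,\quad a,\quad aS^1_{k-2},\quad aS^2_{k-2},\quad\dots\tag{1}$$
*Let $D_\kappa(j)$ count the acyclic digraphs on $j$ labelled vertices with all in-degrees less than $\kappa$. Then, for $2\le\kappa\le\infty$,*
$$p_\kappa(a)=\sum_{j\ge0}D_\kappa(j)\,\frac{a^j}{j!}\,e^{-a b_\kappa(j)}.\tag{2}$$
*In particular, the correct form of (I) is*
$$p_\infty(a)=e^{-a}+ae^{-2a}+\tfrac32a^2e^{-4a}+\tfrac{25}6a^3e^{-8a}+\cdots .$$

### What is new

The main contribution is the proof in Section 3. It covers every $k$ at once and never examines the residual formula. One sequence $(E_i)$ drives the computation of the closure for every $n$, so the strong law replaces the tail estimates. To my knowledge, the two corrections and the series (2) for $\kappa\ge3$ are also new.

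Two ideas are borrowed. Answering the queries of a search from a fixed sequence of coins, and counting the queries it must have made, comes from Krivelevich and Sudakov [5]. Writing a final size as a first crossing time follows work on epidemics by Sellke [6] and Scalia-Tomba [7], and on bootstrap percolation by Janson, Łuczak, Turova and Vallier [8]. We use no result from [1]–[8].

## 2. The crossing time as a queue

The $\Gamma_j$ are the points of a Poisson process $N$ of rate 1. Put
$$Q_0=1,\qquad Q_{j+1}=N(a\,b_\kappa(j))-j .$$
Then $\Gamma_j>a\,b_\kappa(j)$ exactly when $Q_{j+1}\le0$. Since $Q$ falls by at most 1 at each step, it first hits 0 at time $\tau+1$.

We have $Q_{j+1}=Q_j-1+\xi_j$, where the $\xi_j$ count the points of $N$ in disjoint intervals. They are therefore independent Poisson variables. The mean of $\xi_0$ is $a$. For $j\ge1$, Pascal's rule gives the mean
$$a\big(b_\kappa(j)-b_\kappa(j-1)\big)=aS^{j-1}_{\kappa-2}.$$
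These are the means in (1).

For $\kappa=2$ all the means equal $a$. Then $\tau+1$ is distributed as the total size of a Galton–Watson tree with Poisson$(a)$ offspring. By the classical extinction theorem [9, Chapter I], this tree is almost surely finite if $a\le1$. If $a>1$, the probability that it is finite is the unique root in $(0,1)$ of $x=e^{a(x-1)}$.

## 3. Proof of the theorem

### Step 1. Independent clauses

It suffices to prove, for each $J\in\{0,1,\dots,\infty\}$, that
$$\Pr(\Phi\text{ is satisfiable},\ L\le J)\to\Pr(\tau<\infty,\ \tau\le J).\tag{3}$$
We prove (3) in the *independent model*. There each clause is present independently with probability $1-e^{-\mu}$, where $\mu=\mu(n)$ is any sequence with $n\mu\to a$.

This is enough, by the usual sandwich. Take an infinite sequence of independent uniform clauses and, independently of it, Poisson variables $M_\pm$ with means $m\pm m^{2/3}$. The first $M_\pm$ clauses form the independent model with $\mu=(m\pm m^{2/3})/H$. Since $m\to\infty$, Chebyshev's inequality gives $\Pr(M_-\le m\le M_+)\to1$. Finally, the event on the left of (3) says that some model has at most $J$ true variables, so it survives the deletion of clauses.

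### Step 2. Two counting inequalities

Fix an order on the clauses and compute the closure as follows.

> Start with $A=\emptyset$. While some untested positive clause $B\to v$ has $B\subseteq A$ and $v\notin A$, take the first such clause and test whether it is in $\Phi$. If it is, add $v$ to $A$.

The final set $A$ is the closure, and exactly $L$ tests succeed.

No clause is tested twice, so the law of $L$ is unchanged if we read the answers from a sequence of independent coins with success probability $1-e^{-\mu}$. The variables $\lceil E_i/\mu\rceil$ are independent and geometric with this parameter. We may therefore place the successes in the coin sequence at positions
$$T_j=\sum_{i=0}^j\lceil E_i/\mu\rceil,\qquad j=0,1,\dots$$
We use the same $E_i$ for every $n$. Since $j+1\le b_k(j)$,
$$\Gamma_j\le\mu T_j\le\Gamma_j+\mu\, b_k(j).$$

If $j<L$, then test number $T_j$ is performed. Every clause tested up to and including that test has its body among the first $j$ variables added to $A$. There are at most $n\,b_k(j)$ such clauses, so $T_j\le n\,b_k(j)$. Hence
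$$\Gamma_j\le \mu n\,b_k(j)\qquad\text{for all }j<L.\tag{4}$$

When the algorithm stops, it has tested all $(n-L)\,b_k(L)$ clauses $B\to v$ with $B\subseteq A$ and $v\notin A$. It has not reached test number $T_L$, so $T_L>(n-L)\,b_k(L)$. Hence
$$\Gamma_L>\mu\,(n-L-1)\,b_k(L).\tag{5}$$

### Step 3. The closure has size $\tau$ or linear size

Almost surely:

- $\Gamma_j\ne a\,b_\kappa(j)$ for every $j$;
- $\Gamma_j/(j+1)\to1$, by the strong law;
- $\tau<\infty$ if $\kappa=2$ and $a\le1$, by Section 2.

Fix such an outcome. The rest of this step is deterministic.

We claim that there is $a'<a$ such that, for all large $n$,
$$\Gamma_j\le a'\,b_k(j)\qquad\text{for all }j<\tau.\tag{6}$$
For each $j<\tau$ we have $\Gamma_j<a\,b_\kappa(j)$, and $b_k(j)=b_\kappa(j)$ for large $n$. This handles any finite set of indices, so it remains to consider large $j$ when $\tau=\infty$. If $\kappa\ge3$, then $\Gamma_j/b_k(j)\le\Gamma_j/b_3(j)\to0$ as $j\to\infty$. If $\kappa=2$, then $a>1$ and $\Gamma_j/b_2(j)\to1$. This proves the claim.

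If $n$ is large and $L<\tau$, then (5) and (6) give $\mu(n-L-1)<a'$. That is,
$$L>\big(1-a'/a-o(1)\big)\,n .$$
If $\tau<\infty$, then $\Gamma_\tau>\mu n\,b_k(\tau)$ for large $n$, so (4) gives $L\le\tau$. Consequently there is $\varepsilon>0$ such that, for all large $n$,
$$L=\tau\quad\text{if }\tau<\infty,\qquad\qquad L\ge\varepsilon n\quad\text{if }\tau=\infty.\tag{7}$$

### Step 4. The negative clauses

The number of possible negative clauses with body inside the closure is $\nu=\sum_{i=1}^k\binom Li$, and
$$\binom L2\le\nu\le2^L.$$
The negative clauses are independent of the positive ones. So the left side of (3) equals
$$\mathbb E\big[e^{-\mu\nu}\,\mathbf 1_{\{L\le J\}}\big].$$
Since $\mu\sim a/n$, (7) shows that almost surely $\mu\nu\to0$ when $\tau<\infty$, and $\mu\nu\to\infty$ when $\tau=\infty$. The integrand therefore tends almost surely to $\mathbf 1_{\{\tau<\infty,\ \tau\le J\}}$. Bounded convergence gives (3). ∎

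## 4. Proof of the corollary

### Statements (II), (III) and (IV)

Statement (II) and the corrected (III) follow at once from the theorem and Section 2.

For (IV), the theorem says that $p_k(a)=\Pr(\exists j:\Gamma_j>a\,b_k(j))$. Since $b_k(j)=b_\infty(j)$ for $j<k$, we have for $k\ge3$
$$0\le p_k(a)-p_\infty(a)\le\Pr\big(\exists j\ge k:\ \Gamma_j>a\,b_3(j)\big).$$
The right side tends to 0 by the strong law.

### The series (2)

We return to the model with $m$ draws. A *derivation* of a $j$-set $A$ consists of one clause $B_v\to v$ for each $v\in A$, with $B_v\subseteq A$, such that the digraph with arcs $(u,v)$, $u\in B_v$, is acyclic. There are $D_k(j)$ derivations of $A$.

The set $A$ is the least model exactly when it is a model and $\Phi$ contains a derivation of it. Indeed, a derivation forces every variable of $A$ to be true. Conversely, the successful tests of Step 2 form a derivation of the closure.

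For $j\le\min(m,n)$ put
$$g(r)=\binom nj D_k(j)\,\frac{m(m-1)\cdots(m-j+1)}{H^j}\Big(1-\frac rH\Big)^{m-j}.$$
Choose $A$, a derivation, and the positions of its clauses among the draws. For $A$ to be a model, the other draws must avoid the $(n-j)b_k(j)$ positive clauses that $A$ falsifies. The union bound gives
$$\pi_n(j)\le g\big((n-j)\,b_k(j)\big).\tag{8}$$

Now require instead that no other draw has its body inside $A$. Then $A$ is the least model, and the events for different choices are disjoint. At most $n\,b_k(j)+2^j$ clauses are excluded, so for fixed $j$ and large $n$,
$$\pi_n(j)\ge g\big(n\,b_k(j)+2^j\big).$$

Both bounds tend to $D_\kappa(j)\,a^je^{-ab_\kappa(j)}/j!$. By the theorem this number equals $\Pr(\tau=j)$. Summing over $j$ gives (2). The numbers $D_\infty(j)=1,1,3,25,543,\dots$ count all labelled acyclic digraphs [10].

### Statement (V)

Let $k=2$, $\rho=p_2(a)$ and $a_n=mn/H$. On a satisfiable formula, positive unit resolution sets one variable of the closure per iteration, and accepts in one final iteration. So it makes $L+1$ iterations. Since $\Pr(\Phi\text{ is satisfiable})\to\rho>0$, we must show that
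$$\sum_j(j+1)\,\pi_n(j)\to\frac{\rho}{1-a\rho},\tag{9}$$
where the right side is $\infty$ at $a=1$.

Let $G(s)=\sum_j\Pr(\tau=j)s^{j+1}$. Splitting the Galton–Watson tree at its root gives $G(s)=se^{a(G(s)-1)}$. Differentiating, we get $G'(s)(1-aG(s))=G(s)/s$ for $0<s<1$. Letting $s\uparrow1$ yields
$$\sum_j(j+1)\Pr(\tau=j)=\frac\rho{1-a\rho}.$$
For $a=1$, (9) now follows from the theorem and Fatou's lemma.

Suppose $a\neq1$, so that $ae^{1-a}<1$. Cayley's formula for rooted forests gives $D_2(j)=(j+1)^{j-1}\le e^jj!$. So (8) implies
$$\pi_n(j)\le\Big(a_n\,e^{\,1-a_n(1-j/n)(1-j/m)}\Big)^j .$$
Since $m$ is of order $n$, there are $\delta>0$ and $\theta<1$ such that $\pi_n(j)\le\theta^j$ for all large $n$ and all $j\le\delta n$.

It remains to bound the terms with $j>\delta n$. In the independent model with $\mu=m/H$, Step 4 gives
$$\Pr(\Phi\text{ is satisfiable},\ L>\delta n)\le \exp\Big(-\mu\binom{\lceil\delta n\rceil}2\Big)=e^{-\Omega(n)} .$$
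The model with $m$ draws arises from this one by conditioning a Poisson$(m)$ number of draws to equal $m$. That event has probability $\Theta(m^{-1/2})$. Hence the terms with $\delta n<j\le n$ contribute $o(1)$ to the sum in (9), and dominated convergence completes the proof. ∎

## 5. The two printed formulas are false

This section uses nothing from Sections 2–4. Let $a\ge1$ and $x=e^{-a}$.

The empty set is a model exactly when no positive unit clause is drawn. Thus
$$\pi_n(0)=(1-n/H)^m\to x.$$
A singleton $\{v\}$ falsifies $2n-1$ clauses. It is the least model if none of them is drawn and the unit clause $v$ is drawn exactly once. Thus
$$\pi_n(1)\ge n\,\frac mH\Big(1-\frac{2n}H\Big)^{m-1}\to ax^2 .$$
For any $k=k(n)\ge2$, therefore,
$$\liminf_{n\to\infty}\Pr(\Phi\text{ is satisfiable})\ge x+x^2.\tag{10}$$

**Statement (I).** We have
$$F(x)\ge(1-x)(1-x^2-x^4-x^8-\cdots)>(1-x)\Big(1-\frac{x^2}{1-x}\Big)=1-x-x^2 .$$
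So $1-F(x)<x+x^2$, and (I) contradicts (10). At $a=1$, for example, (I) gives about $0.464$, whereas the true value from (2) is about $0.532$.

**Statement (III), for $k\ge3$.** The printed means satisfy $aS^{j+1}_{k-2}\ge a(j+2)$. The queue can reach 0 only if some $\xi_j$ is 0. This has probability at most
$$\sum_{j\ge0}x^{j+2}=\frac{x^2}{1-x}<x,$$
so the printed (III) also contradicts (10).
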